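\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\an}[1]{\langle #1\rangle}
\begin{document}
\title{Semi-inclusive Decay $B\to\phi X_s$: Complete Gluon Bremsstrahlung and the Direct $\phi$ Spectrum at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We calculate the complete, gauge-invariant amplitude for $b\to\phi sg$ at leading twist. It includes the four-quark penguin operators, the chromomagnetic operator and the charm loop, for any charm mass and any distribution amplitude of $\phi$. This amplitude is the missing real-emission part of the next-to-leading order spectrum of directly produced $\phi$ mesons. It extends that spectrum beyond the endpoint approximation, and it yields transversely polarized $\phi$ at leading twist. We isolate the collinear poles that belong to fragmentation. For $|{\bf k}_\phi|\geq2.0$ GeV the remaining nonfactorizable emission changes the rate by about $-3\%$ of the two-body rate. An earlier calculation, based on a gauge-dependent subset of diagrams, gave $+16\%$.
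\\
{\bf PACS Numbers 13.25.Hw, 12.38.Bx}
\end{abstract}

\section{Introduction}
Decays of $B$ mesons that proceed through $b\to s$ loops test the Standard Model at the quantum level. Among the hadronic modes, $B\to\phi X_s$ with a fast $\phi$ is especially simple: its leading amplitude contains no $B$ meson form factor, and the $\phi$ is easy to identify.

The two-body process $b\to\phi s$ is well understood. It was treated in QCD factorization~\cite{BBNS} in Refs.~\cite{twobody,EY}, and the QCD penguin amplitude entering it is now known at two loops~\cite{NNLO}. The most advanced description of the spectrum is that of Chay, Kim, Leibovich and Zupan~\cite{Chay}. They factorized it and summed its logarithms near the endpoint, at leading power in $1-z$, where $z=2E_\phi/m_b$.

Less is known about $b\to\phi sg$, which determines the direct spectrum away from the endpoint. Deshpande {\it et al.}~\cite{DEHT} considered radiation from the external quarks. Eilam and Yang~\cite{EY} considered instead ``inner bremsstrahlung'' from the charm loop and the virtual gluon. They found ${\cal B}(b\to\phi sg)=3.8\times10^{-5}$, of which $1.0\times10^{-5}$ survives the cut $|{\bf k}_\phi|\geq2.0$ GeV. We show below that these inner diagrams are not gauge invariant by themselves. To our knowledge neither the full amplitude nor the interference of inner and external radiation has been calculated.

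In this paper we calculate both. The penguin coefficients are numerically as small as the one-loop terms, so we count $C_3,\dots,C_{10}$ as ${\cal O}(\alpha_s)$. The next-to-leading order (NLO) rate then requires the two-loop two-body amplitude and the $b\to\phi sg$ amplitude of order $g^3$. The latter plays the role that $b\to s\gamma g$ plays for the photon spectrum~\cite{AG}. Our main results are the helicity amplitudes (\ref{R4})--(\ref{RA}) and the spectrum (\ref{spec})--(\ref{Ic}).

We work at leading twist and neglect spectator effects and terms proportional to $V_{ub}$. Our results concern direct production, in which the valence pair of $\phi$ is made at short distances. Production by fragmentation is a separate, nonperturbative contribution. We identify the singularities that belong to it, but we do not calculate it.

Sec.~2 fixes the two-body amplitude and the radiation it induces. Sec.~3 gives the full three-body amplitude. The spectrum and numerical estimates are in Sec.~4. Three Appendices contain the conventions and the details of the calculation.

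\section{The decay $b\to\phi s$ and its factorizable radiation}
We use
\begin{equation}
{\cal H}_{eff}=\frac{4G_F}{\sqrt2}\lambda\Big[\sum_{i=1}^{10}C_iO_i+C_gO_g\Big],\qquad \lambda=V_{cb}V_{cs}^*,
\end{equation}
with the operators of App.~A. We set $m_b=1$, neglect $m_s$ and $m_\phi$, and write $N$ for the number of colors.

The $\phi$ has momentum $P$. Its quark carries $xP$ and its antiquark $yP$, where $y=1-x$. The twist-two distribution amplitudes $\phi_\parallel(x)$ and $\phi_\perp(x)$ are symmetric under $x\leftrightarrow y$, and $\av{\cdots}$ denotes the average with the appropriate one.

If the recoiling $s$ quark has momentum $l$, the two-body amplitude and width are
\begin{equation}
{\cal M}_2=\sqrt2G_F\lambda f_\phi\,a\,\an{lP}[Pb],\qquad \Gamma=\Gamma_0|a|^2,\qquad
\Gamma_0=\frac{G_F^2|\lambda|^2f_\phi^2m_b^3}{16\pi}.
\end{equation}
At lowest order in our counting~\cite{BBNS},
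\begin{equation}
a=a_0+C_F\av{c_1h(y)+c_g/y},\qquad c_{1,2}=\frac{\alpha_sC_{1,2}}{4\pi N},\qquad c_g=-\frac{\alpha_sC_g}{2\pi N}.
\label{a}
\end{equation}
Here $a_0=a_3+a_4+a_5-\frac12(a_7+a_9+a_{10})$ is the naive factorization value, and
\begin{equation}
h(Q^2)=\frac23+4\int_0^1dv\,v(1-v)\ln\frac{m_c^2-v(1-v)Q^2-i0}{\mu^2}.
\end{equation}
At higher orders, $a$ is the coefficient of the QCD matrix element of $\bar s\sla PP_Lb$.

Now let a gluon of momentum $k$ be emitted, and define
\begin{equation}
s=2P\!\cdot\! l,\quad t=2P\!\cdot\! k,\quad u=2l\!\cdot\! k,\quad z=s+t=1-u,\quad w=t+u=1-s .
\end{equation}
We write ${\cal M}_3=2G_F\lambda f_\phi\,gT^a\av{{\cal A}}$, with $f_\phi\to\sqrt2f_\phi^\perp$ for a transverse $\phi$. Three-body phase space then gives
\begin{equation}
\frac{d\Gamma}{ds\,dt}=\Gamma_0\,\bar\alpha\Big[\,\|\av{{\cal A}_\parallel}\|^2+2\frac{f_\phi^{\perp2}}{f_\phi^2}\|\av{{\cal A}_\perp}\|^2\Big],\qquad \bar\alpha=\frac{C_F\alpha_s}{2\pi}.
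\label{dG}
\end{equation}
The norm and the associated product ${\cal A}\cdot{\cal A}'=\sum{\cal A}^*{\cal A}'$ are sums over the $b$ spin and the gluon helicity $\pm$.

Let $\sqrt2\,\epsilon$ be the gluon polarization vector, in the gauge $\epsilon\cdot P=0$. With the phases of App.~A,
\begin{equation}
e\equiv2\epsilon\cdot l=-\sqrt{su/t},\qquad \Sigma\equiv\sla k\sla\epsilon,\qquad \Sigma_+=-|k][k|,\qquad\Sigma_-=|k\rangle\langle k| .
\end{equation}
Emission from one of the four quark legs amounts to one of the replacements
\begin{equation}
u_b\to\frac{e-\Sigma}{w}u_b,\qquad \bar u_l\to-\bar u_l\frac{e-\Sigma}{u},\qquad
\bar u_{xP}\to\bar u_{xP}\frac{\Sigma}{xt},\qquad v_{yP}\to\frac{\Sigma}{yt}v_{yP}.
\label{rules}
\end{equation}
Applying the first two to $\an{lP}[Pb]$ gives the factorizable amplitude $aF$, where
\begin{equation}
F_+=\sqrt{\frac{st}{u}}\,\frac{\an{lb}}{w},\qquad F_-=-\sqrt{\frac tu}\,\frac{[Pb]}{w},\qquad
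\|F\|^2=\frac{t\,[s(s+u)+z]}{uw^2}.
\label{F}
\end{equation}
Its contribution to the spectrum is
\begin{equation}
S(u)=\int_0^zdt\,\|F\|^2=-\Big(\frac2u+2+u\Big)\ln u-\frac{7}{2u}+2+\frac{3u}2 .
\label{S}
\end{equation}
Together with the virtual correction to the current, this multiplies the total width by $1+\bar\alpha(\frac52-\frac{2\pi^2}3)$, where $m_b$ is the pole mass. This is the known factor for a heavy quark decaying into a massless longitudinal boson~\cite{JK}.

\section{The complete amplitude for $b\to\phi sg$}
We separate the factorizable part by writing
\begin{equation}
\av{{\cal A}_\parallel}=aF+\av{{\cal R}_\parallel},\qquad {\cal A}_\perp={\cal R}_\perp,\qquad
{\cal R}={\cal R}^{4q}+{\cal R}^g+{\cal R}^c .
\end{equation}
There are two ways to choose the quark of the $\phi$. In the {\it direct} contraction it comes from the same bilinear as the antiquark. In the {\it exchange} contraction it is the left-handed quark of the $b\to s$ line, and there is a Fermi minus sign. The exchange contraction gives a longitudinal $\phi$ if the other bilinear is left-handed. It gives a $\phi$ of helicity $-1$ if that bilinear is right-handed.

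{\bf Four-quark operators.} The first two rules in Eq.~\ref{rules} give $a_0F$. The last two contribute only when the meson constituents are not already in a color singlet, and they carry a factor $1/N$. There are three cases.
\begin{itemize}
\item For two left-handed currents, both contractions have the form $\an{lq}[\bar qb]$, where $q$ and $\bar q$ are the constituent spinors. The rules give
\begin{equation}
n_+=\sqrt{\frac st}\,\frac{[kb]}y,\qquad n_-=\sqrt{\frac ut}\,\frac{[Pb]}x .
\end{equation}
\item For a left-right operator the direct contraction is $\an{l\bar q}[qb]$. It gives $-n_\pm$ with $x\leftrightarrow y$.
\item The left-right exchange contraction is $-\an{q\bar q}[lb]$. It vanishes for two bodies, but gives $(1/x+1/y)[lb]$ with a gluon of negative helicity.
\end{itemize}
Using the symmetry of $\phi_\parallel$ we obtain
\begin{equation}
{\cal R}^{4q}_{\parallel\pm}=b_\parallel n_\pm,\qquad {\cal R}^{4q}_{\perp-}=b_\perp\frac{[lb]}{xy},\qquad {\cal R}^{4q}_{\perp+}=0,
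\label{R4}
\end{equation}
where
\[
Nb_\parallel=C_3+C_4-C_6-\tfrac12(C_9+C_{10}-C_8),\qquad Nb_\perp=C_5-\tfrac12C_7 .
\]

{\bf Chromomagnetic operator.} For $O_g$ and for the charm loop, the extra $s\bar s$ pair comes from a gluon. The direct contraction then vanishes. If one gluon is attached to the pair it vanishes by color, and if two are attached it vanishes by charge conjugation.

In the exchange contraction the virtual gluon has momentum $q_1=l+yP$ or $q_0=q_1+k$, with
\begin{equation}
q_1^2=ys,\qquad q_0^2\equiv D=1-xz,\qquad \delta\equiv q_0^2-q_1^2=yt+u .
\end{equation}
There are eight diagrams with $O_g$, which we evaluate in App.~C. Their sum contains the factorizable term $c_gC_FF/y$ required by Eq.~\ref{a}. The remainder vanishes for positive helicity, ${\cal R}^g_{\parallel+}={\cal R}^g_{\perp+}=0$. For negative helicity it is
\begin{align}
{\cal R}^g_{\parallel-}&=\frac{c_g}{y}\bigg\{C_F\frac{\sqrt u}{s}\Big(\an{kb}-\frac{\sqrt t\,[Pb]}{D}\Big)
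-\frac1{2N}\sqrt{\frac ut}\Big(\frac{[Pb]}{D(1-xt)}-\frac{\an{lb}}{x\sqrt s}\Big)\bigg\},\label{Rg}\\
{\cal R}^g_{\perp-}&=-c_g\bigg\{C_F\frac{t\chi}{ysD}+\frac1{2N}\Big(\frac{\an{Pb}}{x\sqrt s}+\frac{\chi}{yD(1-xt)}\Big)\bigg\},
\label{Rgp}
\end{align}
where $\chi=[lb]-x\sqrt s\,\an{Pb}$.

{\bf Charm loop.} The $b\to sg^*g$ vertex is known~\cite{GL}. In App.~B we rederive it in a form that combines directly with the other diagrams. Set $h_0=h(D)$ and $h_1=h(ys)$, and define
\begin{equation}
\psi(Q^2)=1+\int_0^1dv\,\ln\frac{m_c^2-v(1-v)Q^2-i0}{\mu^2}.
\end{equation}
Four form factors appear. With $Q^2=ys+\rho\delta$ and $\bar\rho=1-\rho$, they are
\begin{equation}
H=\frac{h_0-h_1}{\delta},\quad \kappa=\int_0^1\!d\rho\,\rho\,h'(Q^2),\quad
\omega_0=\int_0^1\!d\rho\,\rho\,\psi'(Q^2),\quad \omega_1=\int_0^1\!d\rho\,\bar\rho\,\psi'(Q^2).
\end{equation}
After removing $c_1C_Fh(y)F$, the sum of all diagrams is
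\begin{align}
{\cal R}^c_{\parallel+}&=c_1C_F\big[(h_0-h(y))F_++\delta HM_+\big]-\frac{c_1}{2N}h_0n_++\frac{Nc_1}4R_V+c_AR_A,\nonumber\\
{\cal R}^c_{\parallel-}&=c_1C_F\big[(h_0-h(y))F_-+\delta HM_-\big]-\frac{c_1}{2N}h_1n_-+\frac{Nc_1}4R_V-c_AR_A,\nonumber\\
{\cal R}^c_{\perp+}&=\frac{Nc_1}4R_V+c_AR_A,\label{Rc}\\
{\cal R}^c_{\perp-}&=-\frac{c_1}{2N}\Big(\frac{h_1}x+\frac{h_0}y\Big)[lb]+\frac{Nc_1}4R_V-c_AR_A .\nonumber
\end{align}
Here
\[
2c_A=\Big(C_F-\frac1{2N}\Big)c_1+c_2,\qquad M_+=\frac{\sqrt s}{w}\big(e[Pb]-\sqrt t\,[kb]\big),\qquad M_-=\frac{\sqrt s}{w}\,e[Pb].
\]
The vector and axial parts of the loop enter through
\begin{align}
R_V&=-eH\,E\!\cdot\!J+2(\kappa+\omega_1)X-2HY+\frac{\omega_0-\kappa}{ys}(\delta Z-2DY),\label{RV}\\
R_A&=-2\omega_1(X-Y)+\frac{\delta\,\omega_0}{ys}Z .\label{RA}
\end{align}
In these expressions $Y=j\sqrt t\,[kb]$ and $Z=j\an{Pb}$, and the remaining quantities are listed in Table~1.

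\begin{table}[htbp]
\caption{\small Helicity dependence of $R_V$ and $R_A$.}
\begin{center}
\begin{tabular}{cccc}
\hline\hline
 & $E\cdot J$ & $j$ & $X$\\ \hline
$\parallel,+$ & $2\sqrt s\,[Pb]$ & $-yt\sqrt s/\delta$ & $u\sqrt{st}\,[kb]/\delta$\\
$\parallel,-$ & $2\sqrt s\,[Pb]$ & $u\sqrt s/\delta$ & $u\sqrt{st}\,[kb]/\delta+\sqrt{ut}\,[Pb]$\\
$\perp,+$ & $0$ & $u\sqrt s/\delta$ & $u\sqrt{st}\,[kb]/\delta$\\
$\perp,-$ & $0$ & $-yt\sqrt s/\delta$ & $u\sqrt{st}\,[kb]/\delta+\sqrt{ut}\,[Pb]$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For $u>0$ all averages over $x$ converge if the distribution amplitudes vanish linearly at the endpoints.

{\bf Gauge invariance.} The inner charm diagrams of Ref.~\cite{EY} correspond to the terms $R_V$ and $R_A$. In a general gauge $e$ in Eq.~\ref{RV} stands for $2\epsilon\cdot q_1$. Under $\epsilon\to k$ the quantities $X$, $Y$ and $Z$ vanish and $e\to\delta$, so that
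\begin{equation}
R_V\to-(h_0-h_1)\,E\cdot J\neq0 .
\end{equation}
This variation cancels only against external radiation. Emission from $b$ and from the meson quark carries $h_1$, whereas emission from the other two legs carries $h_0$.

{\bf Singular limits.} The remainder ${\cal R}$ has no soft-gluon pole and no pole for $k\parallel l$. Both poles are contained in $aF$, as factorization of the two-body amplitude requires. Two collinear singularities remain.

For $t\to0$ the gluon is collinear to $\phi$. The terms proportional to $C_F$ cancel, and the three classes of diagrams combine into
\begin{equation}
\begin{split}
{\cal R}_{\parallel-}&\to\sqrt{\frac ut}\,[Pb]\,\frac{(xz+u)\,\Omega(yz)-xz\,\Omega(D)}{xu},\\
{\cal R}_{\parallel+}&\to\sqrt{\frac ut}\,[Pb]\,\frac{yz\,\Omega(yz)-D\,\Omega(D)}{yu}.
\end{split}
\label{tlim}
\end{equation}
Here $\Omega(\zeta)=b_\parallel-[c_1h(\zeta)+c_g/\zeta]/(2N)$ is the two-body kernel for a color-octet pair whose antiquark has momentum fraction $\zeta$. The same splitting factors appear for all three classes, which were calculated separately. This is a strong check of the result. The singularity belongs to the fragmentation of an octet $s\bar s$ pair, of the type introduced for quarkonium in Ref.~\cite{DPFF}.

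For $s\to0$ the recoiling quark is collinear to $\phi$. The leading pole is
\begin{equation}
{\cal R}_{\parallel-}\to-c_gC_F\sqrt{\frac uz}\,\frac{1+yz}{s\,yD}\,[Pb],\qquad
{\cal R}_{\perp-}\to-c_gC_F\frac{\sqrt{uz}}{s\,yD}\,[Pb].
\label{slim}
\end{equation}
It describes $b\to sg$ followed by the perturbative fragmentation $s\to\phi s$~\cite{Berger}. The terms with color factor $1/(2N)$ cancel in this pole, as they must.

Near these two poles the invariant mass of the collinear system is hadronic, and perturbation theory does not apply. We therefore restrict ${\cal R}\cdot{\cal R}$ to $s>s_0$ and $t>t_0$. In $F\cdot{\cal R}$ there is a single non-integrable term, proportional to $1/s$, and we cut it at $s_0$. The excluded parts are assigned to fragmentation.

\section{Results and discussion}
Inserting the amplitude in Eq.~\ref{dG} and adding the two-body term gives the direct spectrum at NLO,
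\begin{equation}
\begin{split}
\frac1{\Gamma_0}\frac{d\Gamma}{dz}={}&|a|^2\Big\{\Big[1+\bar\alpha\Big(\frac52-\frac{2\pi^2}3\Big)\Big]\delta(u)+\bar\alpha\,[S(u)]_+\Big\}\\
&+\bar\alpha\Big\{2\,{\rm Re}\,[a^*{\cal I}(z)]+{\cal Q}(z)\Big\}.
\end{split}
\label{spec}
\end{equation}
The functions in the second line are
\begin{equation}
{\cal I}=\int dt\,\av{F\cdot{\cal R}_\parallel},\qquad
{\cal Q}=\int dt\,\Big[\|\av{{\cal R}_\parallel}\|^2+2\frac{f_\phi^{\perp2}}{f_\phi^2}\|\av{{\cal R}_\perp}\|^2\Big].
\end{equation}
At this order the endpoint theory~\cite{Chay} retains only the terms in the first line that are singular at $u=0$. The second line is new.

The products are evaluated with Eq.~\ref{prod} of App.~A. For the four-quark operators we need
\[
F_+\cdot n_+=\frac{s}{yw},\qquad F_-\cdot n_-=-\frac z{xw}.
\]
With $\xi_{\parallel,\perp}=\av{1/x}$ this gives, up to terms that vanish with the cutoffs,
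\begin{align}
{\cal I}^{4q}&=-b_\parallel\xi_\parallel\,(z+u\ln u),\label{I4}\\
{\cal Q}^{4q}&=b_\parallel^2\xi_\parallel^2\Big(2zu\ln\frac z{t_0}+\frac{z^2}2-zu\Big)
+8b_\perp^2\xi_\perp^2\frac{f_\phi^{\perp2}}{f_\phi^2}\Big(\frac{z^2}2+zu\Big).\label{Q4}
\end{align}
Here ${\cal Q}^{4q}$ is the part of ${\cal Q}$ quadratic in ${\cal R}^{4q}$. If the penguin coefficients are counted as ${\cal O}(1)$, Eqs.~\ref{spec}, \ref{I4} and \ref{Q4} are the entire ${\cal O}(\alpha_s)$ direct spectrum, in closed form.

For the chromomagnetic operator,
\[
F\cdot{\cal R}^g=\frac{c_g}{yw}\bigg\{C_F\frac ts\Big(1+\frac zD\Big)+\frac1{2N}\Big(\frac z{D(1-xt)}+\frac1x\Big)\bigg\}.
\]
We use $t/(sw)=z/s-u/w$ and integrate over $t$. The result is
\begin{equation}
\begin{split}
{\cal I}^g=c_g\int_0^1\!dx\,\frac{\phi_\parallel(x)}y\bigg\{&C_F\Big(1+\frac zD\Big)\Big(z\ln\frac z{s_0}+u\ln u\Big)\\
&-\frac1{2N}\Big[\frac{z\ln(uD)}{D(1+xu)}+\frac{\ln u}x\Big]\bigg\}.
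\end{split}
\label{Ig}
\end{equation}
For the charm loop, ${\cal I}^c=\int_0^zdt\,\av{F\cdot{\cal R}^c}$, with
\begin{align}
F\cdot{\cal R}^c={}&c_1C_F\Big[(h_0-h(y))\|F\|^2+\frac{2s^2\delta H}{w^2}\Big]
-\frac{c_1}{2Nw}\Big(\frac{sh_0}y-\frac{zh_1}x\Big)\nonumber\\
&-\frac{c_At}w\big[2\omega_1(s+z)+\omega_0t\big]
-\frac{Nc_1}{4w}\bigg\{2Hs\Big[s+z+\frac{t(u-yt)}\delta\Big]\nonumber\\
&+2(\kappa+\omega_1)\,t\Big(z-\frac{2us}\delta\Big)+(\omega_0-\kappa)\,t\Big[t+\frac{2D(u-yt)}{y\delta}\Big]\bigg\}.
\label{Ic}
\end{align}

These formulas have two consequences. First, transverse $\phi$ mesons are produced at leading twist, with helicity $-1$ in $b$ decay. Such a contribution is absent from the two-body and endpoint results.

Second, the leading correction in $1-z$ is enhanced by two logarithms. For $\phi_\parallel=6xy$ we have $\av{(1+z/D)/y}=-3-6(\ln u)/z$. As $u\to0$, Eq.~\ref{Ig} therefore gives
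\begin{equation}
{\cal I}^g\simeq c_g\Big[6C_F\ln\frac1u\,\ln\frac1{s_0}+\frac9{2N}\ln^2u\Big],
\end{equation}
up to single logarithms. The first term is the interference of direct production with the fragmentation amplitude of Eq.~\ref{slim}. Since ${\rm Re}\,a<0$ and $c_g>0$, the interference is destructive.

For numerical estimates we take the Wilson coefficients of Ref.~\cite{EY}, listed in App.~A. We also take their two-body branching ratio, $6.7\times10^{-5}$, and the value $a=-(3.24+0.79i)\times10^{-2}$ that follows from their Table~1. The other inputs are
\[
\alpha_s=0.22,\qquad \mu=m_b=4.8~{\rm GeV},\qquad m_c^2/m_b^2=1/12,\qquad f_\phi^\perp/f_\phi=0.7,
\]
together with $\phi_\parallel=\phi_\perp=6xy$. They give $\bar\alpha=0.0467$, $b_\parallel=0.0080$, $b_\perp=0.0030$, $c_1=0.0063$ and $c_g=0.00167$. We choose $s_0=t_0=0.1\simeq(m_\phi+m_K)^2/m_b^2$.

The cut $|{\bf k}_\phi|\geq2.0$ GeV limits the recoil mass to $u\leq u_0=0.11$. With $L=\ln u_0$, the rate above the cut is
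\begin{equation}
\frac{\Gamma(u<u_0)}{\Gamma_0|a|^2}=1-\bar\alpha\Big[L^2+\Big(\frac72+2u_0+\frac{u_0^2}2\Big)L+\frac52+\frac{2\pi^2}3-4u_0-u_0^2\Big]+\Delta .
\end{equation}
The explicit terms are the standard factorizable correction and add up to $0.754$. The quantity $\Delta$ comes from the second line of Eq.~\ref{spec}, and its parts are shown in Table~2.

\begin{table}[htbp]
\caption{\small Nonfactorizable gluon emission for $|{\bf k}_\phi|\geq2.0$ GeV, relative to the two-body rate.}
\begin{center}
\begin{tabular}{lr}
\hline\hline
Term & Contribution to $\Delta$\\ \hline
Four-quark interference & $+0.6\%$\\
Chromomagnetic interference & $-3.1\%$\\
Charm interference (rough estimate) & $\approx-0.7\%$\\
All of ${\cal Q}$ (rough estimate) & $\approx+0.6\%$\\ \hline
Sum & $\approx-2.6\%$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The first two entries follow from Eqs.~\ref{I4} and \ref{Ig}, which give
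\[
\int_0^{u_0}du\,{\cal I}^{4q}=-0.0021,\qquad \int_0^{u_0}du\,{\cal I}^g=0.0085+0.0030 .
\]
The two numbers in the second integral are the $C_F$ and $1/(2N)$ terms. The chromomagnetic entry changes by $1.1$ percentage points per unit of $\ln s_0$.

The last two entries are coarse hand quadratures of the formulas above, with the charm terms taken in their $u\to0$ limit. In that limit we estimate ${\cal I}^c\approx c_1[(0.09-0.45i)\ln u+2.5+3.8i]$. These two entries indicate sizes only. Transverse $\phi$ mesons account for roughly half of ${\cal Q}$.

Altogether we obtain, at the parton level,
\begin{equation}
{\cal B}(B\to\phi X_s)_{\rm direct}\approx4.9\times10^{-5}\qquad(|{\bf k}_\phi|\geq2.0~{\rm GeV}),
\end{equation}
to be compared with $7.1\times10^{-5}$ in Ref.~\cite{EY}. Our number does not include Fermi motion, endpoint resummation, the two-loop terms in $a$, or fragmentation. The first three can be taken from Refs.~\cite{Chay,NNLO}. The last requires nonperturbative input, and at fixed $z<1$ it is formally the leading power in $1/m_b$. For this reason we do not quote a rate without the momentum cut.

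The $+16\%$ of Ref.~\cite{EY} should be compared with $\Delta$. That calculation squares a gauge-dependent amplitude and omits ${\cal I}$, which is the largest nonfactorizable term. Its squared $O_g$ amplitude also grows like $1/s^2$, and no cut on $s$ is stated there, so it includes part of the fragmentation region. Where perturbation theory applies, we find no large enhancement.

In summary, we have obtained the full leading-twist amplitude for $b\to\phi sg$, and with it the real-emission part of the direct NLO spectrum for all $z$. Above the usual momentum cut, hard nonfactorizable radiation lowers the rate by a few percent. Its effect on the extraction of the penguin amplitude from fast $\phi$ mesons is therefore small and calculable.

\section*{Appendix A: Operators and spinors}
We use $iD_\mu=i\partial_\mu+gA_\mu$ and $(\bar qq')_{L,R}=\bar q\gamma^\mu P_{L,R}\,q'$. The operators are
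\[
O_1=(\bar cb)_L(\bar sc)_L,\qquad O_{3,5}=(\bar sb)_L(\bar ss)_{L,R},\qquad
O_g=-\frac{g\,m_b}{16\pi^2}\,\bar s\,\sigma\!\cdot\!G\,P_Rb .
\]
The operators $O_{2,4,6}$ are the color-crossed partners of $O_{1,3,5}$. The $s$-quark terms of $O_{7,8,9,10}$ equal $-\frac12O_{5,6,3,4}$. The coefficients are~\cite{EY}
\begin{gather*}
C_{1,\dots,6}=(1.082,\,-0.185,\,0.014,\,-0.035,\,0.009,\,-0.041),\\
137\,C_{7,\dots,10}=(-0.002,\,0.054,\,-1.292,\,0.262),\qquad C_g=-0.143 .
\end{gather*}

Our spinor conventions are those of Ref.~\cite{Dixon}. An outgoing left-handed quark is $\langle i|$, and $\langle i|\gamma^\mu|j]\langle m|\gamma_\mu|n]=2\an{im}[nj]$. We choose the phases so that
\[
\an{Pl}=\sqrt s,\qquad\an{Pk}=\sqrt t,\qquad\an{lk}=\sqrt u,\qquad[ij]=-\an{ij},
\]
and we take $\epsilon_+^\mu=\langle P|\gamma^\mu|k]/(2\sqrt t)$ and $\epsilon_-^\mu=\langle k|\gamma^\mu|P]/(2\sqrt t)$.

The twist-two projection replaces $v_{yP}\bar u_{xP}$ by $f_\phi\phi_\parallel\sla P/(4N)$ for a longitudinal $\phi$. For helicity $-1$ it gives $\sqrt2f_\phi^\perp\phi_\perp|P\rangle\langle P|/(4N)$, up to a phase.

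Write $u_b=|b\rangle+|b]$ with $|b]=P_Lu_b$. The Dirac equation and the Schouten identity give
\begin{equation}
\begin{aligned}
z\an{lb}&=\sqrt{tu}\,\an{Pb}-\sqrt s\,[Pb],& z\an{kb}&=-\sqrt{su}\,\an{Pb}-\sqrt t\,[Pb],\\
z[lb]&=\sqrt s\,\an{Pb}+\sqrt{tu}\,[Pb],& z[kb]&=\sqrt t\,\an{Pb}-\sqrt{su}\,[Pb].
\end{aligned}
\label{prod}
\end{equation}
Under the sum over the $b$ spin, $\an{Pb}$ and $[Pb]$ are orthogonal, and each has squared norm $z$.

The current of the gluon-produced pair is $J^\mu=\langle l|\gamma^\mu|P]$ for $\parallel$ and $J^\mu=\langle P|\gamma^\mu|l]$ for $\perp$. It generates the field $gJ^\mu/(ys)$. We denote by $J_l$ and $J_{\bar q}$ the currents obtained by applying the second and fourth rules of Eq.~\ref{rules}. The three-gluon vertex gives the current
\begin{equation}
V^\mu=\frac{2(J\!\cdot\!k)\epsilon^\mu-eJ^\mu+(J\!\cdot\!\epsilon)(q_1-k)^\mu}{ys}.
\end{equation}
After the color projection there is a single string of generators. Emission from $b$ or from the quark $l$ carries $C_F$. Emission from either meson constituent carries $-1/(2N)$, and $V$ carries $N/2$.

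\section*{Appendix B: The charm loop}
After a Fierz transformation the loop contributes
\[
C_1\,\bar s\gamma_\mu{\cal J}^\mu P_Lb+C_2\,\bar s\gamma_\mu P_Lb\;{\rm tr}\,{\cal J}^\mu,\qquad
{\cal J}^\mu=-{\rm tr}_{\rm Dirac}[\gamma^\mu P_LS_c(0,0)],
\]
where $S_c$ is the charm propagator in the gluon field. At first order in the field,
\[
{\cal J}^\mu=\frac g{16\pi^2}h(q^2)\,(q^2A^\mu-q^\mu q\!\cdot\!A).
\]
This vanishes for a real gluon. Let $E^\mu=\langle P|\gamma^\mu|b]$. At second order, with real gluon $a$ and virtual gluon $c$, we write the term with color order $T^aT^c$ as
\[
E\cdot{\cal J}=\frac{\sqrt2\,g^3}{16\pi^2\,ys}\,T^aT^c\Lambda .
\]

Since $k^2=0$, the two propagators next to the real gluon combine with one Feynman parameter, as in the light-cone expansion~\cite{BB}. Their momenta are $r-\bar\rho k$ and $r+\rho k$, and their product with the vertex is
\begin{equation}
\int_0^1d\rho\;\frac{(\sla r+m_c)\sla\epsilon(\sla r+m_c)-\bar\rho\,\Sigma(\sla r+m_c)-\rho\,(\sla r+m_c)\Sigma}{(r^2-m_c^2)^2}.
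\label{pw}
\end{equation}
The third propagator has momentum $r+Q$, where $Q=q_1+\rho k$. We introduce
\[
\epsilon'=\epsilon-\frac e\delta k,\qquad j=J\!\cdot\!\epsilon',\qquad X=(J\!\cdot\!k)(E\!\cdot\!\epsilon'),\qquad Y=j\,k\!\cdot\!E,\qquad Z=j\,q_0\!\cdot\!E .
\]
The vector $\epsilon'$ is orthogonal to both $k$ and $q_1$. Evaluating these quantities with the spinors of App.~A gives Table~1.

The first term in Eq.~\ref{pw} is a derivative of the free propagator. It therefore gives a derivative of the first-order result:
\begin{align}
\Lambda_0&=-\int_0^1d\rho\;\epsilon\cdot\partial_Q\big[h(Q^2)(Q^2E\!\cdot\!J-Q\!\cdot\!E\;Q\!\cdot\!J)\big]\nonumber\\
&=-\frac e\delta\big[h_0(D\,E\!\cdot\!J-q_0\!\cdot\!E\;k\!\cdot\!J)-ys\,h_1E\!\cdot\!J\big]+\int_0^1d\rho\,h\,(\rho X+Z-\bar\rho Y).
\end{align}

In the other two terms we combine denominators with a parameter $v$. This gives $\Delta_c=m_c^2-v(1-v)Q^2$, and we use
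\[
\int_0^1 dv\,\frac{v(1-v)}{\Delta_c}=-\psi',\qquad \int_0^1 dv\,\frac{m_c^2}{\Delta_c}=1-Q^2\psi' .
\]
The matrix $\Sigma$ is chiral. For helicity $+$ only the mass term and the massless $\bar\rho$ term survive the projector $P_L$. For helicity $-$ only the massless $\rho$ term survives. Up to polynomials in the momenta,
\begin{align*}
\Lambda_+-\Lambda_0&=-\frac12\int_0^1d\rho\;{\rm tr}\Big[\sla E\,\Sigma\big(\bar\rho\,\psi\sla J-\bar\rho\,\psi'\sla Q\sla J\sla Q+Q^2\psi'\sla J\big)\Big],\\
\Lambda_--\Lambda_0&=\frac12\int_0^1d\rho\,\rho\;{\rm tr}\Big[\sla E\big(\psi\sla J\,\Sigma+\psi'\sla Q\,\Sigma\sla J\sla Q\big)\Big].
\end{align*}
We use ${\rm tr}[\sla E\Sigma\sla J]=-4(X-Y)$ and define $\eta=\psi+Q^2\psi'$. The traces then give
\begin{equation}
\begin{split}
\Lambda_+&=\Lambda_0+2\int_0^1d\rho\,\big\{(\bar\rho\eta+Q^2\psi')(X-Y)-\delta\rho\bar\rho\,\psi'X\big\},\\
\Lambda_-&=\Lambda_0+2\int_0^1d\rho\,\rho\,\big\{\eta(X-Y)+\delta\psi'(Z-\bar\rho Y)\big\}.
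\end{split}
\label{Lpm}
\end{equation}

Gauge invariance fixes the polynomial terms. For $m_c\to\infty$ the current must reduce to $h(0)$ times the only covariant vector of dimension three, $D_\nu G^{\nu\mu}$. This requires $\Lambda\to ys\,h(0)\,E\cdot V$. Eq.~\ref{Lpm} has this limit because our definition of $\psi$ gives $\psi(0)=\frac32h(0)$. No further term is needed.

Comparing Taylor coefficients shows that $2\eta=3h+2Q^2h'$. Integration by parts in $\rho$ then gives
\begin{align*}
\int\rho\,(h+2\eta)&=2h_0+2ys\,\kappa,& \int\bar\rho\,(h+2\eta)&=2h_1+2D(H-\kappa),\\
\int h&=h_0-\delta\kappa,& \delta\int\rho\bar\rho\,\psi'&=D\omega_0-ys\,\omega_1-\int(\rho-\bar\rho)\eta .
\end{align*}
We also have $\int Q^2\psi'=D\omega_0+ys\,\omega_1$ and $ys\,E\!\cdot\!V=2(X-Y)-eE\!\cdot\!J+(J\!\cdot\!\epsilon)\,q_0\!\cdot\!E$. Substituting these relations in Eq.~\ref{Lpm}, we find
\begin{equation}
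\Lambda_\pm=ys\,(h_0\,E\!\cdot\!V+R_V\mp R_A),
\end{equation}
with $R_V$ and $R_A$ as in Eqs.~\ref{RV} and \ref{RA}. As a check, $E\to q_0$ gives $R_V\to(h_1-h_0)J\cdot\epsilon$, which is the vector Ward identity.

Charge conjugation gives the opposite color order, $T^cT^a$, as $-ys\,(h_0E\!\cdot\!V+R_V\pm R_A)$. For $O_1$ the two orders have color weights $-1/(2N)$ and $C_F$. For $O_2$ both have weight $1/2$. The terms in $E\cdot V$ cancel the three-gluon diagram. Including the exchange sign and the projection, we are left with
\begin{equation}
\begin{split}
{\cal A}^c={}&-\frac{c_1}2\Big[C_F(h_1w_b+h_0w_l)-\frac{h_1w_q+h_0w_{\bar q}}{2N}\Big]\\
&+\frac{Nc_1}4R_V\pm c_AR_A .
\end{split}
\end{equation}
Here $w_b$, $w_l$, $w_q$ and $w_{\bar q}$ are the results of applying the four rules of Eq.~\ref{rules} to $E\cdot J$.

For $\parallel$ we have $w_b=2M_\pm$ and $w_l=-2(F_\pm+M_\pm)$. In addition, $w_{\bar q}=-2n_+$ for helicity $+$ and $w_q=-2n_-$ for helicity $-$. For $\perp$ the only nonzero terms are $w_q=-2[lb]/x$ and $w_{\bar q}=-2[lb]/y$, both for helicity $-$. This yields Eq.~\ref{Rc}.

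\section*{Appendix C: Diagrams with $O_g$}
For an outgoing gluon, $\sigma\cdot G\to-[\sla q,\sla A]$. For two gluons there is also the contact term $g[\gamma^\mu,\gamma^\nu]A_\mu A_\nu$. The sum of the eight diagrams is
\begin{equation}
{\cal A}^g=\frac{c_g}4\Big[C_F(W_b+W_l+W_q')-\frac1{2N}(W_q+W_{\bar q}+W_b')+\frac N2W_3\Big].
\label{Asum}
\end{equation}
In the four diagrams $W_{b,l,q,\bar q}$ the real gluon comes from a quark leg. The term $W_3$ combines the three-gluon and contact diagrams. In $W'_q$ and $W'_b$ the real gluon comes from $O_g$, and the virtual gluon from the $s$ or $b$ line. Explicitly,
\begin{align*}
W_b&=\frac{\langle P|[\sla q_1,\sla J](e-\Sigma)u_b}{ys\,w},&
W_q&=\frac{\langle P|\Sigma\,[\sla q_1,\sla J]u_b}{xt\,ys},\\
W_{l,\bar q}&=\frac{\langle P|[\sla q_0,\sla J_{l,\bar q}]u_b}D,&
W_3&=\frac{\langle P|[\sla q_0,\sla V]u_b}D-\frac{\langle P|[\sla J,\sla\epsilon]u_b}{ys},\\
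W_q'&=-\frac{2\langle P|\sla J(\sla P+\sla l)\Sigma\,u_b}{ys^2},&
W_b'&=\frac{2\langle P|\Sigma\,(x\sla P+\sla k+1)\sla J\,u_b}{ys(1-xt)}.
\end{align*}
For any current $K^\mu=\langle m|\gamma^\mu|n]$ the commutators reduce through
\[
\langle P|[\sla q,\sla K]u_b=4\langle P|\sla q|n]\an{mb}-2\langle m|\sla q|n]\an{Pb}.
\]
All terms vanish for $(\perp,+)$. The nonzero terms in the other cases are as follows.

For $(\parallel,+)$:
\begin{gather*}
W_b=\frac{4e\an{lb}}{yw},\qquad W_l=4z\sqrt{\frac s{ut}}\frac{\an{lb}}D-\frac{2\sqrt s\an{Pb}}D,\\
W_3=W_{\bar q}=-\frac{4e\an{lb}}{yD}+\frac{2\sqrt s\an{Pb}}D .
\end{gather*}
For $(\parallel,-)$:
\begin{gather*}
W_b=4\sqrt{\frac ut}\frac{[Pb]}{yw},\qquad W_l=-\frac{4z[Pb]}{\sqrt{ut}\,D},\qquad W_3=-4z\sqrt{\frac ut}\frac{[Pb]}{ysD},\\
W_q=-4\sqrt{\frac u{st}}\frac{\an{lb}}{xy},\qquad W_q'=\frac{4\sqrt u\an{kb}}{ys},\qquad W_b'=-\frac{4\sqrt{tu}\,[Pb]}{ys(1-xt)} .
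\end{gather*}
For $(\perp,-)$:
\begin{gather*}
W_l=\frac{2\sqrt s\an{Pb}}D,\qquad W_{\bar q}=\frac{4\chi}{yD}-W_l,\qquad W_3=-\frac{4t\chi}{ysD}-W_l,\\
W_q=\frac{4\an{Pb}}{x\sqrt s},\qquad W_b'=-\frac{4t\chi}{ys(1-xt)} .
\end{gather*}
We insert these in Eq.~\ref{Asum} and use
\[
\frac N2=C_F+\frac1{2N},\qquad z(ys+u)=sD+ut,\qquad \frac zD-\frac t{1-xt}=\frac s{D(1-xt)} .
\]
The result is ${\cal A}^g_\parallel=c_gC_FF/y+{\cal R}^g_\parallel$ and ${\cal A}^g_\perp={\cal R}^g_\perp$, with ${\cal R}^g$ given by Eqs.~\ref{Rg} and \ref{Rgp}.

\end{document}
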